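# A short proof of Gelfand duality for continuous and completely distributive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruiyuan Chen proved that hom into $[0,1]$ makes continuous lattices dual to complete $\widehat{\mathbb U}$-modules, and completely distributive lattices dual to complete stackable $\mathbb U$-posets. We give a short, self-contained proof of both dualities and of the general theorem behind them. It rests on two explicit constructions. The first turns any element of an algebra into a homomorphism to $[0,1]$. The second turns any homomorphism on an algebra of functions into a point.

## 1. Introduction

**Known results.** Continuous lattices and completely distributive lattices have enough morphisms into $I=[0,1]$ to separate points. This is the Urysohn–Lawson lemma and its analogue [4, §IV-3]; Xu [7] treats more general classes of joins.

Chen [2] strengthened these facts to dualities. His Theorem 1.1 treats continuous lattices, and his Theorem 1.2 treats completely distributive lattices. Both come from a general duality [2, §5] for sound classes of joins $\Phi$ containing the chain $\omega$. I know of no proof other than his, which has the following ingredients:

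1. a calculus for the quasimetric of an abstract $\mathbb U$-poset;
2. an identification of homomorphisms into $I$ with invariant filters that are closed for this quasimetric;
3. the classification of sound classes containing $\omega$, used to show that the closure of a filter is a filter;
4. a translation of both evaluation maps into left adjoints preserving the way-below relation, followed by computations in the lattice of closed invariant filters;
5. for Theorem 1.1, a further isomorphism of categories between complete modules and complete stackable semilattices.

**What is new.** We prove all of these duality theorems without any of the five ingredients.

* Lemma 1 builds a homomorphism $A\to I$ from any element of an algebra $A$, using only the order and the action. It leads quickly to a representation of $A$ by functions. The metric is then the uniform metric, so no abstract metric theory is needed.
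* Lemma 3 gives a formula for the point at which a homomorphism is an evaluation. This one formula shows that the lattice-side evaluation map is onto, that the dual of an algebra is continuous, and that a Stone–Weierstrass theorem holds.

The hypothesis $\omega\in\Phi$ is never used, so the general theorem holds without it. For the additional classes, Chen had given a two-valued duality instead. His classification of sound classes is a separate result, which we neither use nor reprove.

**What is borrowed.** The definitions, the test (1) below, and the plan of proving an embedding and then density by stacking slices come from [2]. The elements $va$ with $v(s)=1$, used in Lemma 1, also appear there as generators of filters. Lemma 1 is analogous to the fact that quantiles commute with continuous increasing maps (see [3]). Lemma 5 is the classical Urysohn–Lawson argument, included for completeness.

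## 2. Definitions and statement

### Lattices

A reader interested only in the classical cases may read "$\Phi$-join" and "$\Psi$-meet" from this table. Properties (D1), (D2), (S1) and (S2) below are then immediate.

| lattices | $\Phi$-joins | $\Psi$-meets |
|---|---|---|
| continuous | directed joins | finite meets |
| completely distributive | all joins | meets of sets with a least element |

In general, a *join doctrine* is a class $\Phi$ of posets that contains the singleton, is closed under cofinal subposets, and satisfies:

* **(D1)** If $P\in\Phi$ and $P\to Q$ is monotone with cofinal image, then $Q\in\Phi$.
* **(D2)** If $Q$ is the union of a family of subposets in $\Phi$, and this family, ordered by inclusion, is in $\Phi$, then $Q\in\Phi$.

A *$\Phi$-join* is the join of a subset belonging to $\Phi$. For a second doctrine $\Psi$, a *$\Psi$-meet* is the meet of a subset whose opposite belongs to $\Psi$. (Chen writes $\Psi^{\mathrm{op}}$-meet.) The pair $(\Phi,\Psi)$ is *sound* ([2, §3], following [1, 5]) if:

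* **(S1)** $\inf_{s\in S}\sup_{y\in D}h(s,y)=\sup_{y\in D}\inf_{s\in S}h(s,y)$ whenever $S^{\mathrm{op}}\in\Psi$, $D\in\Phi$ and $h:S\times D\to\{0,1\}$ is monotone.
* **(S2)** In a poset with all $\Psi$-meets, every upper set $F$ closed under $\Psi$-meets has $F^{\mathrm{op}}\in\Phi$.

In a complete lattice, write $y\ll x$ if, for every $\Phi$-join $\bigvee D\ge x$, some member of $D$ lies above $y$. The lattice is *$\Phi$-continuous* if every $x$ is a $\Phi$-join of elements $y\ll x$. For all joins, this is Raney's description of complete distributivity [6]. *Morphisms* preserve all meets and all $\Phi$-joins.

### Algebras

Let $\widehat{\mathbb U}$ be the monoid of continuous monotone maps $I\to I$ fixing $1$, ordered pointwise. Let $\mathbb U$ be the submonoid of maps that also fix $0$. Put $t\dotplus r=\min(t+r,1)$. For $0\le s<t\le1$, the *ramp* $e_{s,t}\in\mathbb U$ is $0$ on $[0,s]$, affine on $[s,t]$, and $1$ on $[t,1]$.

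A *$\widehat{\mathbb U}$-module* is a meet-semilattice with top $\top$, with an action of $\widehat{\mathbb U}$ that preserves finite meets in each variable. In particular, the constant map $1$ sends every element to $\top$. For $r\in I$, write $a\le_r b$ if $a\le b\dotplus r$.

A *$\mathbb U$-poset* is a poset with an action of $\mathbb U$ that is monotone in each variable. Here $a\le_r b$ means that $ua\le vb$ for all $u,v\in\mathbb U$ with $u(\,\cdot\dotplus r)\le v$.

A $\mathbb U$-poset is *stackable* if the following hold whenever $0<r<1$ and $u,v\in\mathbb U$ restrict to order isomorphisms $[0,r]\to I$ and $[r,1]\to I$, respectively:

* **(St1)** If $ua\le ub$ and $va\le vb$, then $a\le b$.
* **(St2)** If $v'b\le u'a$ for all $u',v'\in\mathbb U$, then some $c$ has $uc=a$ and $vc=b$.

For both modules and $\mathbb U$-posets, the relation $\le_r$ grows with $r$. Put
$$\rho(a,b)=\inf\{r: a\le_r b\},\qquad d(a,b)=\max(\rho(a,b),\rho(b,a)).$$
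The structure is *Archimedean* if $\rho(a,b)=0$ implies $a\le b$. It is *complete* if it is Archimedean and every $d$-Cauchy sequence converges.

> **Theorem.** Hom into $I$ gives a dual equivalence of categories between:
>
> **(a)** continuous lattices and complete $\widehat{\mathbb U}$-modules;
>
> **(b)** for any sound pair $(\Phi,\Psi)$, $\Phi$-continuous lattices and complete stackable $\mathbb U$-posets in which $\Psi$-meets exist and are preserved by each $u\in\mathbb U$.

Part (a) is [2, Theorem 1.1]. Part (b) contains Chen's general theorem, and for the second row of the table it is [2, Theorem 1.2].

We prove both parts together.

* In case (a), put $M=\widehat{\mathbb U}$, take $(\Phi,\Psi)$ from the first row of the table, and let *algebra* mean module.
* In case (b), put $M=\mathbb U$, and let *algebra* mean a stackable $\mathbb U$-poset with $\Psi$-meets preserved by each $u$.

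*Homomorphisms* are monotone, commute with $M$, and preserve $\Psi$-meets. A *subalgebra* is a subset closed under the action and under $\Psi$-meets, which in case (b) is also required to be stackable. In $I$ we use $\inf\emptyset=1$ and $\sup\emptyset=0$.

## 3. The dual objects

This section contains the routine checks.

**The metric on functions.** In a $\mathbb U$-poset, for $r<1$,
$$a\le_r b\iff e_{r,1}\,a\le e_{0,1-r}\,b. \tag{1}$$
The forward implication holds because $e_{r,1}(\,\cdot\dotplus r)=e_{0,1-r}$. Conversely, let $u(\,\cdot\dotplus r)\le v$. Then $u(r)=0$, so $u=we_{r,1}$ for some $w\in\mathbb U$, and $we_{0,1-r}\le v$. Hence $ua=we_{r,1}a\le we_{0,1-r}b\le vb$.

For $I$-valued functions with pointwise order and action, $a\le_r b$ therefore means $a\le b+r$ pointwise. This is also clear for $r=1$ and for modules. So *an algebra of functions is Archimedean, and $d$ is its uniform metric*.

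**The functors.** For a complete lattice $X$, let $X^*$ be the set of morphisms $X\to I$. For an algebra $A$, let $A^*$ be the set of homomorphisms $A\to I$. Order both pointwise.

Each $u\in M$ preserves all meets and $\Phi$-joins in $I$. Also, (S1) holds for $I$-valued $h$: if $r$ lay strictly between its two sides, the indicator function of $h>r$ would violate (S1). It follows that $X^*$ is closed under the pointwise action and pointwise $\Psi$-meets. Likewise, $A^*$ is closed under pointwise meets and $\Phi$-joins, and in particular is a complete lattice.

**$X^*$ is a complete algebra.** A uniform limit of morphisms is a morphism, so only stackability in case (b) needs checking.

For $u,v$ as in (St1), the map $(u,v):I\to I^2$ is an order embedding that preserves all meets and joins. This gives (St1). Its image is $\{(s,t):t>0\Rightarrow s=1\}$. For functions, the hypothesis of (St2) says exactly that
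$$b(x)>0\ \Longrightarrow\ a(x)=1\qquad\text{for all }x. \tag{2}$$
So there is a unique function $c$ with $uc=a$ and $vc=b$. It preserves every meet or join that $a$ and $b$ both preserve, which gives (St2). Note for later that $c=ra+(1-r)b$ when $u=e_{0,r}$ and $v=e_{r,1}$.

Both constructions act on maps by precomposition. Since all operations are pointwise, the evaluation maps $X\to X^{**}$ and $A\to A^{**}$ are well defined, natural, and structure-preserving.

## 4. From elements to homomorphisms

Say that $u\in M$ is $0$ (or $1$) *near* $t$ if it takes that value on a neighbourhood of $t$ in $I$.

**Lemma 1.** *Let $p$ be an element of an algebra $A$. For each $a\in A$ there is a unique $t\in I$ such that, for all $u\in M$,*
$$u=1\text{ near }t\ \Longrightarrow\ p\le ua,\qquad\qquad u=0\text{ near }t\ \Longrightarrow\ p\not\le ua. \tag{3}$$
*The resulting map $x_p:a\mapsto t$ is a homomorphism $A\to I$.*

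*Proof.* Call $t$ a *value* of $a$ if (3) holds.

*Existence.* Let $t=\inf S$, where
$$S=\{s\in I:\ v(s)=1\text{ and }p\not\le va\text{ for some }v\in M\}.$$
Suppose $u=1$ near $t$. If $t>0$, then $u(s)=1$ for some $s<t$, and $s\notin S$ gives $p\le ua$. If $t=0$, then $u$ is the constant $1$, so we are in case (a) and $ua=\top\ge p$.

Suppose $u=0$ near $t$. Then $t<1$, so $u(s)=0$ for some $s\in S$. Let $v$ witness $s\in S$. Since $u=0$ on $[0,s]$ and $v=1$ on $[s,1]$, we have $u\le v$. Hence $p\not\le ua$.

*Uniqueness and monotonicity.* Suppose $a\le b$, where $a$ has value $s$ and $b$ has value $t<s$. Take a ramp $u$ that is $0$ near $t$ and $1$ near $s$. Then $p\le ua\le ub$ and $p\not\le ub$, a contradiction.

*Equivariance.* Let $w\in M$ and $t=x_p(a)$. If $u$ is $0$ or $1$ near $w(t)$, then by continuity $uw$ has that value near $t$. So $w(t)$ is the value of $wa$.

*Meets.* Let $a=\bigwedge_i a_i$ be a $\Psi$-meet, and let $t=\inf_i x_p(a_i)$. If $u=1$ near $t$, then $u=1$ near every $x_p(a_i)$, so $p\le\bigwedge_i ua_i=ua$. If $u=0$ near $t$, then $t<1$ and $u=0$ near some $x_p(a_i)$. Then $p\not\le ua_i$, so $p\not\le ua$. Thus $t$ is the value of $a$. ∎

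**Lemma 2.** *Let $A$ be an Archimedean algebra. If $x(a)\le x(b)$ for all $x\in A^*$, then $a\le b$.*

*Proof.* We first show that
$$e_{s',t'}\,a\le e_{s,t}\,b\qquad\text{whenever }s<t<s'<t'. \tag{4}$$
Take $p=e_{s',t'}a$. By (3), $e_{s',t'}$ is not $0$ near $x_p(a)$. So $x_p(b)\ge x_p(a)\ge s'>t$. Then $e_{s,t}=1$ near $x_p(b)$, and (3) gives (4).

It remains to deduce that $\rho(a,b)=0$.

*Case (a).* Let $\varepsilon=1/n$ with $n\ge4$. For $3\le k\le n$, put
$$m_k(t)=\max(t,k\varepsilon),\qquad w_k=m_k\,e_{(k-3)\varepsilon,(k-2)\varepsilon}.$$
Since $\mathrm{id}\le m_k\,e_{(k-1)\varepsilon,k\varepsilon}$, inequality (4) gives
$$a\le m_k\,e_{(k-1)\varepsilon,k\varepsilon}\,a\le w_kb.$$
Given $t\in I$, let $k=\lceil nt\rceil+3$, so that $k\varepsilon<t+4\varepsilon$. Either $k\le n$ and $w_k(t)=k\varepsilon$, or $t+4\varepsilon>1$. Hence $a\le(\bigwedge_k w_k)\,b\le b\dotplus4\varepsilon$.

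*Case (b).* Fix $0<r<1$. Call an interval $[s,t]\subseteq[0,1-r]$ with $s<t$ *good* if $e_{s+r,t+r}\,a\le e_{s,t}\,b$. By (4), intervals shorter than $r$ are good.

The composites $e_{0,1/2}\,e_{s,t}$ and $e_{1/2,1}\,e_{s,t}$ are the ramps on the two halves of $[s,t]$. So by (St1), an interval is good if both its halves are. By repeated bisection, $[0,1-r]$ is good. By (1), this says $a\le_r b$. ∎

## 5. From homomorphisms to points

In this section $X$ is any complete lattice and $B$ is a subalgebra of $X^*$. For $b\in B$, put
$$\sigma(b)=\bigwedge\{x\in X: b(x)>0\}.$$

**Lemma 3.** *Let $\varphi\in B^*$. Then $z=\bigvee\{\sigma(b):\varphi(b)=1\}$ is a $\Phi$-join, and $\varphi(g)=g(z)$ for every $g\in B$.*

*Proof.* The set $\varphi^{-1}(1)$ is an upper set closed under $\Psi$-meets, and $\sigma$ reverses order. So the join is a $\Phi$-join by (S2) and (D1).

Suppose $g(z)<r<\varphi(g)$. Put $b=e_{r,\varphi(g)}\,g$. Then $\varphi(b)=1$, and $g>r$ wherever $b>0$. Since $g$ preserves meets, $g(z)\ge g(\sigma(b))\ge r$, a contradiction.

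Suppose $g(z)>\varphi(g)$. Since $g$ preserves $\Phi$-joins, some $b$ with $\varphi(b)=1$ has $r:=g(\sigma(b))>\varphi(g)$. Wherever $b>0$ we have $g\ge r$, so $b\le e_{\varphi(g),r}\,g$. Applying $\varphi$ gives $1\le0$, a contradiction. ∎

**Lemma 4 (Stone–Weierstrass).** *If $B$ separates the points of $X$, then $X$ is $\Phi$-continuous and $B$ is uniformly dense in $X^*$.*

*Proof.* Apply Lemma 3 to evaluation at a point $z\in X$. Since $B$ separates points, we obtain $z$ as the $\Phi$-join
$$z=\bigvee\{\sigma(b): b\in B,\ b(z)=1\}. \tag{5}$$

*Continuity.* Suppose $b(z)=1$ and $z$ lies below a $\Phi$-join $\bigvee D$. Then $b(y)>0$ for some $y\in D$, so $\sigma(b)\le y$. Thus every term of (5) is $\ll z$.

*Density.* Let $f\in X^*$ and $n\ge1$. For $0\le i<n$, put
$$z_i=\bigwedge\{x:f(x)\ge(i+1)/n\}.$$
Since $f$ preserves meets, $f(z_i)>i/n$. Since $f$ preserves the join (5), there is $c_i\in B$ with $c_i(z_i)=1$ and $f(\sigma(c_i))>i/n$. Therefore
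$$c_i=1\ \text{ where } f\ge\tfrac{i+1}n,\qquad\qquad c_i=0\ \text{ where } f\le\tfrac in. \tag{6}$$
Define
$$c=\min_{0\le i<n}\max\bigl(c_i,\tfrac in\bigr)\ \text{ in case (a)},\qquad\qquad c=\frac1n\sum_{0\le i<n}c_i\ \text{ in case (b)}.$$

In case (a), $c$ is built from module operations, so $c\in B$. In case (b), (St2) says that $ra+(1-r)b\in B$ whenever $0<r<1$ and $a,b\in B$ satisfy (2). By (6), condition (2) holds when $a=c_i$ and $b$ is the average of $c_{i+1},\dots,c_{n-1}$. By downward induction on $i$, the average of $c_i,\dots,c_{n-1}$ lies in $B$. So again $c\in B$.

Given $x\in X$, choose $k<n$ with $f(x)\in[k/n,(k+1)/n]$. By (6), $c_i(x)=1$ for $i<k$ and $c_i(x)=0$ for $i>k$. In both cases $c(x)$ lies in the same interval. Hence $d(c,f)\le1/n$. ∎

## 6. End of the proof

**Lemma 5 (Urysohn–Lawson).** *If $X$ is $\Phi$-continuous and $x\not\le z$, then some $f\in X^*$ has $f(x)=1$ and $f(z)=0$.*

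*Proof.* First, $\ll$ interpolates. For $q\in X$, the lower set $W_q=\{y:y\ll q\}$ has join $q$ and has a cofinal subset in $\Phi$, so $W_q\in\Phi$. By (D1) and (D2), the union $\bigcup_{y\ll q}W_y$ is also in $\Phi$, and its join is $q$. Hence $q'\ll q$ implies $q'\ll y\ll q$ for some $y$.

Choose $y_0\ll y_1:=x$ with $y_0\not\le z$. By interpolation, choose $y_r$ for all dyadic $r\in I$ so that $y_r\ll y_s$ whenever $r<s$. Put
$$f(q)=\sup\{r:y_r\le q\}.$$
Then $f$ is monotone, $f(x)=1$ and $f(z)=0$. Moreover, for dyadic $r$,
$$r<f(q)\ \Longrightarrow\ y_r\ll q\ \Longrightarrow\ y_r\le q\ \Longrightarrow\ r\le f(q).$$
So for any $Q\subseteq X$, $r<\inf f(Q)$ implies $y_r\le\bigwedge Q$, and hence $r\le f(\bigwedge Q)$. For a $\Phi$-join, $r<f(\bigvee D)$ implies that $y_r$ lies below a member of $D$, and hence $r\le\sup f(D)$. Thus $f\in X^*$. ∎

**Proof of the Theorem.** Let $X$ be a $\Phi$-continuous lattice. By §3, $X^*$ is a complete algebra. The evaluation map $X\to X^{**}$ is an order embedding by Lemma 5. It is onto by Lemma 3 with $B=X^*$. So it is an isomorphism.

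Let $A$ be a complete algebra. By Lemma 2, evaluation is an isomorphism of $A$ onto a subalgebra $B$ of $A^{**}$. Distinct homomorphisms differ on some element of $A$, so $B$ separates the points of $A^*$. By Lemma 4, $A^*$ is $\Phi$-continuous and $B$ is uniformly dense in $A^{**}$.

The distance $d$ is defined from the order and the action alone, so the isomorphism $A\cong B$ preserves it. By §3, $B$ is therefore complete in the uniform metric. Hence $B=A^{**}$.

Both functors thus take values in the stated categories, and both evaluation maps are natural isomorphisms. ∎
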